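\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\SPR}{\operatorname{SPR}}

\title[Density on Cassels--Schinzel surfaces]{An elementary proof of the density of rational points on Cassels--Schinzel surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang proved that the K3 surface
$$d(1+T^4)Y^2=X^3-X$$
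has a dense set of rational points, for the Zariski and the real topology, for infinitely many square-free $d$ including $1$ and $7$. We give a short proof that can be checked by hand. It needs no Heegner points, Selmer groups or tables of ranks. One non-trivial rational point forces density, and the substitution $X=T^4$ supplies such a point whenever $d$ is a congruent number. We also reprove Huang's criterion for the Zariski density of rational points on $f(T)Y^2=g(X)$ without Merel's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Density of rational points on K3 surfaces -- background}
The results discussed here are motivated by the following prediction.

\begin{conjecture}[Mazur \cite{Mazur}]\label{conj:Mazur}
If the rational points of a smooth variety $W$ over $\BQ$ are Zariski dense, then their closure in $W(\BR)$ is a union of connected components.
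\end{conjecture}

This fails for general varieties \cite{CSS}, but it is expected to hold for K3 surfaces. Corvaja and Zannier \cite{CZ} also expect a K3 surface $W$ over a number field $k$ with $W(k)$ Zariski dense to have the \emph{Hilbert property} (HP). This means that $W(k)$ remains Zariski dense after one removes the images of the $k$-points of finitely many generically finite covers without rational sections.

A well-known test case is the family
\begin{equation}\label{eq:CS}
\FS^{d,1}:\quad d(1+T^4)Y^2=X^3-X.
\end{equation}
Cassels and Schinzel \cite{CS} showed that for $d=7$ the fibration in $T$ has only torsion sections over $\BQ$, although all its rational fibres have root number $-1$.

\subsection{Results and plan of the paper}
Our purpose is to give simpler proofs of the main results of Huang \cite{Huang}. The first is this.

\begin{theorem}[{\cite[Theorem 1.4]{Huang}}]\label{thm:CS}
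For infinitely many square-free integers $d$, among them $1$ and $7$, the set $\FS^{d,1}(\BQ)$ is Zariski dense and is dense in $\FS^{d,1}(\BR)$. In particular Conjecture~\ref{conj:Mazur} holds for these surfaces.
\end{theorem}

For the second, let $k$ be a number field and let $f,g$ be separable polynomials over $k$ of degree $3$ or $4$. For $C\in k^*$ consider the smooth projective curves of genus one
$$E_1^C:\ Cy^2=g(x),\qquad E_2^C:\ Cs^2=f(t),$$
and put $E_i=E_i^1$. A curve of genus one has \emph{positive rank} if it has a $k$-point and, with that point as origin, a $k$-point of infinite order. Following Huang, we say that $\SPR(C)$ holds if $E_1^C$ and $E_2^C$ both have positive rank. This depends only on the class $[C]\in k^*/k^{*2}$.

\begin{theorem}[{\cite[Theorem 1.5]{Huang}}]\label{thm:HP}
Let $W$ be the Kummer surface $\Kum(E_1\times E_2)$.
\begin{enumerate}
\item[(i)] $W(k)$ is Zariski dense if and only if $\SPR(C)$ holds for some $C$.
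\item[(ii)] If $W$ has (HP) over $k$, then $\SPR(C)$ holds for infinitely many classes $[C]$.
\end{enumerate}
\end{theorem}

The only earlier proof of Theorem~\ref{thm:CS} that we know is Huang's. We keep its frame, which is to cover the surface by a product of two curves of positive rank. The simplification lies in how positive rank is obtained.
\begin{itemize}
\item In \cite{Huang} the quartic $Cs^2=1+t^4$ is handled by local solubility, a bound for $2$-Selmer groups and tabulated ranks. Here we take $C=1+t_0^4$ and use the visible points $(t_0,\pm1)$.
\item In \cite{Huang} the infinitely many $d$ come from the theorems of Heegner and Monsky on congruent primes \cite{Monsky}. Here they come from putting $X=T^4$, which turns \eqref{eq:CS} into $d(Y/T^2)^2=T^4-1$.
\item In \cite{Huang} the cases $d=1,7$ rest on a database of ranks. Here they rest on the equalities $153^4-104^4=257\cdot1295^2$ and $4^4-3^4=7\cdot5^2$.
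\end{itemize}
What remains uses only the group law on an elliptic curve and the fact that an infinite subgroup of a circle is dense. In Theorem~\ref{thm:HP}, one application of Northcott's theorem replaces Merel's uniform bound \cite{Merel} and the reduction from quartics to cubics by $2$-coverings.

Several of the ideas we use are due to others. That one sufficiently general point can be spread along two genus one fibrations is a principle found in \cite{KW,LMvL,SD,vL}. Gvirtz \cite[\S4.1]{Gvirtz} used a pair of opposite points on a positive quartic to get real density for twists by $t^4+ct+e$ with $ce\neq0$. As he recalls, the case $d=2$ of \eqref{eq:CS} already occurs in \cite[p.~121]{KW}. Lemmas~\ref{le:height} and~\ref{le:cubic} are standard, and their short proofs are included.

Section~\ref{se:Kummer} fixes notation, and Section~\ref{se:SPR} proves Theorem~\ref{thm:HP}. Theorem~\ref{thm:CS} is proved in \S\S\ref{se:cubic}--\ref{se:proof13}, independently of Section~\ref{se:SPR}. The rest of Section~\ref{se:CS} recovers Huang's result on the twists by $1+4T^4$. Section~\ref{se:remarks} contains some by-products.

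\section{Kummer surfaces of quadratic twist type}\label{se:Kummer}

The surface $\Kum(E_1\times E_2)$ is the minimal resolution of the quotient of $E_1\times E_2$ by the involution $(y,s)\mapsto(-y,-s)$. It contains the dense open subset
$$V:\quad f(T)Y^2=g(X)\neq0.$$
Let $U_C\subset E_1^C\times E_2^C$ be the affine open subset where $ys\ne0$. The map
\begin{equation}\label{eq:phi}
\phi_C:U_C\to V,\qquad \big((x,y),(t,s)\big)\mapsto(X,Y,T)=(x,y/s,t),
\end{equation}
is a dominant morphism of degree $2$. It has no rational section, since $U_C$ is irreducible.

Zariski density and (HP) can be tested on $V$. When $k=\BQ$, so can real density, because on a smooth irreducible real variety the real points of a proper closed subset are nowhere dense in the real locus. For the same reason, if $V(\BR)\neq\varnothing$, then real density implies Zariski density.

\section{Simultaneous positive rank}\label{se:SPR}

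\subsection{A finiteness lemma}
For cubics over $\BQ$ the next statement is in \cite[\S8]{Rohrlich}. We use two basic facts about heights. On an elliptic curve over a number field, an even function has bounded height on the set of all algebraic torsion points \cite[Theorem VIII.9.3]{Silverman}. A number field has only finitely many elements of bounded height (Northcott's theorem, \cite[Theorem VIII.5.11]{Silverman}).

\begin{lemma}\label{le:height}
Let $h\in k[u]$ be separable of degree $3$ or $4$. There is a finite set $\Sigma_h\subset k$ with the following property. For any $C\in k^*$, if the curve $Cv^2=h(u)$ has a $k$-point $(u_0,v_0)$ with $u_0\notin\Sigma_h$, then it has positive rank.
\end{lemma}

\begin{proof}
Choose a root $\alpha$ of $h$, and regard $E:v^2=h(u)$ as an elliptic curve over $k(\alpha)$ with origin $(\alpha,0)$. Negation on $E$ is $(u,v)\mapsto(u,-v)$, so $u$ is an even function. By the two facts above, the set $\Sigma_h=k\cap u\big(E(\bar k)_{\mathrm{tor}}\big)$ is finite.

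Over $\bar k$, the map $(u,v)\mapsto(u,\sqrt C\,v)$ identifies the given curve with $E$. It sends the $k$-points $(u_0,\pm v_0)$ to opposite points $\pm P$. If $u_0\notin\Sigma_h$, their difference $2P$ has infinite order. So with one of these $k$-points as origin, the other has infinite order.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HP}}
If $\SPR(C)$ holds, then $E_1^C(k)\times E_2^C(k)$ is a product of two infinite sets, so it is Zariski dense in $E_1^C\times E_2^C$. As $\phi_C$ is dominant, $V(k)$ is Zariski dense.

Let $Z\subsetneq V$ be the closed subset where $X\in\Sigma_g$ or $T\in\Sigma_f$. Take $(X,Y,T)\in V(k)\setminus Z$, and write $f(T)=Cs^2$ with $C$ in a fixed set of representatives of $k^*/k^{*2}$. Our point is the image under $\phi_C$ of $\big((X,sY),(T,s)\big)\in U_C(k)$, and $\SPR(C)$ holds by Lemma~\ref{le:height}. Hence
$$V(k)\subset Z\ \cup\bigcup_{[C]\,:\,\SPR(C)}\phi_C\big(U_C(k)\big).$$
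If the union has no terms, then $V(k)$ is not Zariski dense. If it has finitely many terms, then (HP) fails. This proves (i) and (ii).\qed

\section{Surfaces of Cassels--Schinzel type}\label{se:CS}

Let $k=\BQ$. For positive integers $d,a$ consider
$$\FS^{d,a}:\quad d(1+a^2T^4)Y^2=X^3-X.$$
This is the case $f=1+a^2T^4$, $g=(X^3-X)/d$ of the construction above. Thus $E_1^C=\BE^{dC}$ and $E_2^C=\CH_a^C$, where
$$\BE^D:\ Dy^2=x^3-x,\qquad \CH_a^C:\ Cs^2=1+a^2t^4.$$
The \emph{square-free part} of a rational number $r>0$ is the square-free integer in $r\BQ^{*2}$. The following is \cite[Theorem 4.1]{Huang}, with different sets $\FD_1$ and $\FD_2$. Parts (1) and (3) contain Theorem~\ref{thm:CS}.

\begin{theorem}\label{thm:main}
Let $\FD_1$ consist of $1$ and the square-free parts of $t^4-1$ for rational $t>1$. Let $\FD_2$ consist of the square-free parts of $4t^4-1$ for integers $t$ prime to $5$.
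\begin{enumerate}
\item The set $\FD_1$ is infinite and contains $1$, $7$ and $41$. For $d\in\FD_1$, the surface $\FS^{d,1}$ satisfies $\SPR(C)$ for some $C$.
\item The set $\FD_2$ is infinite. For $d\in\FD_2$, the surface $\FS^{d,2}$ satisfies $\SPR(C)$ for infinitely many classes $[C]$.
\item For $a\in\{1,2\}$ and $d\in\FD_a$, the rational points of $\FS^{d,a}$ are dense in the real and Zariski topologies. The $t\in\BQ$ for which the fibre $T=t$ has positive rank are dense in $\BP^1(\BR)$.
\end{enumerate}
\end{theorem}

\subsection{The congruent number curves}\label{se:cubic}
The next lemma is classical; see \cite[Chapter I]{Koblitz}. We write $v_p$ for the $p$-adic valuation.

\begin{lemma}\label{le:cubic}
For $D\in\BQ^*$, every point $P=(x,y)\in\BE^D(\BQ)$ with $y\neq0$ has infinite order.
\end{lemma}

\begin{proof}
The duplication formula reads
$$x(2P)=\frac{(x^2+1)^2}{4x(x^2-1)}.$$
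If $v_2(x)\neq0$, it gives $v_2(x(2P))=-|v_2(x)|-2$. If $v_2(x)=0$, then $x^2\equiv1\pmod 8$ and it gives $v_2(x(2P))\leqslant-3$. In both cases $v_2(x(2P))<\min(0,v_2(x))$. So $2P$ again has $y\neq0$, and the points $2^nP$ are pairwise distinct.
\end{proof}

\subsection{One point is enough}\label{se:onepoint}

\begin{proposition}\label{prop:one}
Suppose that $\FS^{d,a}$ has a rational point $(x_0,y_0,t_0)$ with
\begin{equation}\label{eq:nontrivial}
y_0\,t_0\,(a^2t_0^4-1)\neq0.
\end{equation}
Then $\SPR(C)$ holds for $C=1+a^2t_0^4$, and the conclusions of Theorem~\ref{thm:main}(3) hold for $\FS^{d,a}$.
\end{proposition}

\begin{proof}
\emph{Positive rank.} The point $(x_0,y_0)$ lies on $\BE^{dC}$, and it has infinite order by Lemma~\ref{le:cubic}.

The curve $\CH=\CH_a^C$ contains the points $P_\pm=(t_0,\pm1)$. Take $P_+$ as origin. The formula
$$\rho(t,s)=\left(\frac{1+a^2t^4}{2at^2},\ \frac{s\,(a^2t^4-1)}{4a^2t^3}\right)$$
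defines a morphism $\rho:\CH\to\BE^{2aC}$, because its first coordinate $x$ satisfies
$$x=2aC\Big(\frac{s}{2at}\Big)^2,\qquad x^2-1=\Big(\frac{a^2t^4-1}{2at^2}\Big)^2.$$
A morphism of elliptic curves that preserves origins is a homomorphism \cite[Theorem III.4.8]{Silverman}. Hence $Q\mapsto\rho(Q)-\rho(P_+)$ is a homomorphism. It sends $P_-$ to $-2\rho(P_+)$, which has infinite order by \eqref{eq:nontrivial} and Lemma~\ref{le:cubic}. So $P_-$ has infinite order, and $\SPR(C)$ holds.

\emph{Density.} The real locus of an elliptic curve has at most two components, and the identity component is a circle. Thus an infinite subgroup is dense in every component that it meets. The two components of $\BE^{dC}(\BR)$ contain the origin and $(0,0)$ respectively. Since $1+a^2t^4>0$ on $\BR$, the components of $\CH(\BR)$ are the closures of the branches $s>0$ and $s<0$, and these contain $P_+$ and $P_-$. So on both curves the rational points are dense in the real points. Therefore $U_C(\BQ)$ is dense in $U_C(\BR)$.

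The continuous map $\phi_C:U_C(\BR)\to V(\BR)$ of \eqref{eq:phi} is surjective: given $(X,Y,T)$, take $s=\sqrt{(1+a^2T^4)/C}$ and $y=sY$. Hence $V(\BQ)$ is dense in $V(\BR)$, which gives real and Zariski density by Section~\ref{se:Kummer}. Finally, the $t$-coordinates of the points of $\CH(\BQ)$ are dense in $\BP^1(\BR)$, and the fibre over each finite such $t$ is isomorphic to $\BE^{dC}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $X=a^2t^4$, then $X^3-X=(at^2)^2(a^2t^4-1)(1+a^2t^4)$. So for $t,w\in\BQ^*$,
\begin{equation}\label{eq:key}
a^2t^4-1=dw^2\quad\Longrightarrow\quad(a^2t^4,\ at^2w,\ t)\in\FS^{d,a}(\BQ),
\end{equation}
and this point satisfies \eqref{eq:nontrivial}.

\subsubsection{Proof of (1) and (3)}\label{se:proof13}
By \eqref{eq:key}, Proposition~\ref{prop:one} applies to every $d\in\FD_a$, apart from the case $a=d=1$. In that case we use
$$153^2+104^2=185^2,\qquad 153^2-104^2=7^2\,(1+4^4).$$
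These equalities show that
$$(X,Y,T)=\left(\frac{153^2}{104^2},\ \frac{7\cdot153\cdot185}{104^3},\ 4\right)$$
lies on $\FS^{1,1}$, so the proposition applies again.

The set $\FD_1$ contains $7$ and $41$, since
$$(4/3)^4-1=7\cdot(5/9)^2,\qquad (5/4)^4-1=41\cdot(3/16)^2.$$
It is infinite by Euclid's argument. Given $d_1,\dots,d_n\in\FD_1$, let $t\geqslant2$ be an integer divisible by all of them. Then $t^4-1$ is prime to $t$ and is not a square, so its square-free part is none of the $d_i$. This proves (1) and (3), and hence Theorem~\ref{thm:CS}.\qed

\subsubsection{Proof of (2)}
If $t$ is an integer prime to $5$, then $4t^4-1\equiv3\pmod5$. So this number is not a square, and all elements of $\FD_2$ are prime to $5$. Euclid's argument with $t=d_1\cdots d_n$ now shows that $\FD_2$ is infinite.

Fix $d\in\FD_2$. Call $t\in\BQ^*$ \emph{admissible} if
$$4t^4-1\in d\,\BQ^{*2}\qquad\text{and}\qquad v_5(1+4t^4)>0.$$
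The integer $t$ that defines $d$ is admissible. Let $C(t)$ be the square-free part of $1+4t^4$. By \eqref{eq:key} and Proposition~\ref{prop:one}, $\SPR(C(t))$ holds for every admissible $t$. It therefore suffices to construct, from an admissible $t$, an admissible $t'$ with $C(t')>C(t)$.

We borrow from the tripling formula on $y^2=x^3-x$ the polynomials
$$N(u)=u^2+6u-3,\qquad M(u)=3u^2-6u-1.$$
They have no rational roots, and they satisfy
\begin{align}
uN^4-M^4&=(u-1)(u^4-28u^3+6u^2-28u+1)^2,\label{eq:minus}\\
uN^4+M^4&=(u+1)\,G(u),\qquad G\in\BZ[u],\quad G(-1)=-3\cdot8^4.\label{eq:plus}
\end{align}
The first identity is checked by expanding. For the second, evaluate the left side and its derivative at $u=-1$, where $N=-8$ and $M=8$.

Put $u=4t^4$, $t'=tN(u)/M(u)$ and $u'=4t'^4$. We have $u'\neq1$ because $4$ is not a fourth power, so \eqref{eq:minus} gives $u'-1\in d\,\BQ^{*2}$. By \eqref{eq:plus}, for every odd prime $p$ with $v_p(1+u)>0$,
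\begin{equation}\label{eq:ratio}
\frac{1+u'}{1+u}=\frac{G(u)}{M(u)^4}\equiv-3\pmod p.
\end{equation}
Taking $p=5$ shows that $t'$ is admissible. It also shows that $C(t')\neq C(t)$, since $-3$ is not a square modulo $5$.

Now let $p\mid C(t)$, so that $v_p(1+u)$ is odd. As $u$ is a square, this forces $v_p(u)=0$ and $u\equiv-1\pmod p$. Then $p\neq3$ because $u$ is a square, and $p\ne2$ because $v_2(u)\equiv2\pmod4$. So \eqref{eq:ratio} gives $v_p(1+u')=v_p(1+u)$, whence $p\mid C(t')$. Thus $C(t)$ is a proper divisor of $C(t')$.\qed

\section{Further remarks and questions}\label{se:remarks}

For $\FS^{d,1}$, the condition $\SPR(C)$ is established in \cite{Huang} for one class $[C]$, whereas (HP) would require infinitely many. The substitution \eqref{eq:key} yields infinitely many whenever $d$ is a congruent number, that is, the area of a rational right triangle. This includes the original surface $d=7$ of Cassels and Schinzel. We use Fermat's construction of a second right triangle with the same area, and his theorem that $x^4-y^4=z^2$ has no solution in positive integers \cite[Chapter 4]{Mordell}.

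\begin{proposition}\label{prop:congruent}
Every square-free congruent number $d$ lies in $\FD_1$, and for such $d$ the surface $\FS^{d,1}$ satisfies $\SPR(C)$ for infinitely many classes $[C]$.
\end{proposition}

\begin{proof}
Choose coprime positive integers with $\alpha^2+\beta^2=\gamma^2$ and $\alpha\beta/2\in d\,\BQ^{*2}$. Put $t=(\alpha+\beta)/|\alpha-\beta|$ and $\gamma'=\gamma^4+4\alpha^2\beta^2$. Then
$$t^4-1=\frac{8\alpha\beta\gamma^2}{(\alpha-\beta)^4}\in d\,\BQ^{*2},\qquad t^4+1=\frac{2\gamma'}{(\alpha-\beta)^4}.$$
So $d\in\FD_1$, and $\SPR(2\gamma')$ holds by \eqref{eq:key} and Proposition~\ref{prop:one}.

Fermat's triple
$$(\alpha',\beta',\gamma')=\big((\alpha^2-\beta^2)^2,\ 4\alpha\beta\gamma^2,\ \gamma^4+4\alpha^2\beta^2\big)$$
is again Pythagorean, with $\alpha'\beta'/2\in d\,\BQ^{*2}$. It is primitive, since $\alpha^2-\beta^2$ is prime to $2\alpha\beta\gamma$. As $\alpha'$ is a square, Fermat's theorem shows that $\gamma'$ is not. Now iterate. Since $\beta\gamma\mid\beta'$, each hypotenuse divides a leg of every later triple, so it is prime to every later hypotenuse. Thus $\gamma',\gamma'',\dots$ are pairwise coprime non-squares, and the classes $[2\gamma'],[2\gamma''],\dots$ are distinct.
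\end{proof}

Applying the map $\rho$ with $a=1$ and $C=2\gamma'$ shows that $\BE^{\gamma'}$ has positive rank, so $\gamma'$ is itself a congruent number. It is odd and divides the sum of coprime fourth powers $(\alpha+\beta)^4+(\alpha-\beta)^4$, so all its prime factors are $\equiv1\pmod8$. Hence there are infinitely many square-free congruent numbers with only such prime factors. This answers a question raised in \cite[Remark 4.4]{Huang}.

By Proposition~\ref{prop:one}, for any $d$ and $a$ the set $\FS^{d,a}(\BQ)$ is Zariski dense exactly when it contains a point satisfying \eqref{eq:nontrivial}, and it is then dense in the real locus. So Conjecture~\ref{conj:Mazur} holds for every $\FS^{d,a}$, as is implicit in \cite{Huang}. Our arguments do not decide whether such a point exists for every $d$, nor whether $\FS^{7,1}$ has (HP).

\end{document}
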